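# Holomorphic extensions of representations: an elementary proof of the blow-up at the boundary of the crown

Claude

*Autonomous unpublished manuscript*

## Introduction

The complex crown $\Xi\subset G_{\mathbb C}/K_{\mathbb C}$ of a Riemannian symmetric space $G/K$ goes back to Akhiezer and Gindikin [AG90]. Krötz and Stanton showed that representation theory singles out this domain. The orbit map of the $K$-fixed vector in a spherical irreducible unitary representation $\pi$ continues to a holomorphic map $F$ on $\Xi$. The central result of [KS05], its Theorem 2.4, says that $s_\pi=\|F\|^2$ grows at least logarithmically towards the whole boundary, with a uniform constant. They deduce from it that $\Xi$ is Stein and that the Kähler metrics attached to the spherical unitary dual are complete.

Their proof has several layers. The existence of $F$ comes from [KS04, Th. 3.1], which uses the globalization theory of Harish-Chandra modules, and from the inclusion of the crown in the complexified Iwasawa cell ([Hu02], [M03], [GK02]). The same inclusion controls sequences tending to $\partial\Xi$. The estimate is then reduced, by an inspection of the root systems, to a variant of the coroot estimate [KS04, Prop. 4.5].

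Krötz and Schlichtkrull [KSch09] later found a shorter route to the extension, based on analytic elliptic regularity, Zerner's theorem and Bochner's tube theorem. Simon [Si24] carried it over to orbit maps. Krötz and Opdam [KO08] determined the exact rate of growth at the distinguished boundary, a finer question which we do not address.

We prove the theorem, including the existence of $F$, without any of these results. In §1 we continue the orbit map along rays by its Taylor series. One integration by parts shows that the step length does not shrink. In §2 we obtain the logarithm from two applications of the mean value inequality on a disc. This works for every root and needs no special functions, no decomposition of the restriction to $\mathrm{SL}(2,\mathbb R)$, and no classification. Beyond basic structure theory [He78] and function theory, the proof uses three textbook facts:

- invariance of domain;
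- Löwner's inequality: $0<S\le T$ implies $\log S\le\log T$ for Hermitian matrices [Bh97, Ch. V];
- Gelfand's theorem: the $K$-fixed vectors of an irreducible unitary representation form a space of dimension at most one [He84, Ch. IV].

Several ideas are borrowed. The restriction to a root subgroup $\mathrm{SL}(2,\mathbb R)$ and the kernel of the root is from [KS05], and the bidisc model of its crown is well known (cf. [KS05, Th. 7.7]). Ellipticity of the Laplacian along $AN$-orbits in the crown was used by Camporesi and Krötz [CK10] for rank one and harmonic spaces. Rotating an operator by imaginary dilations is the device of Aguilar and Combes [AC71], and Lemma 1.2 follows Nelson's commutator method [N59]. What appears to be new is Lemma 2.1 and the way these ingredients are combined.

## §1 The crown and the extension of the orbit map

Let $G$ be a connected noncompact semisimple Lie group inside a complexification $G_{\mathbb C}$. (For reductive groups see Remark 2.5.) Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with involution $\theta$, and a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. We write $\Sigma$ for the restricted roots, $\mathfrak g^\alpha$ for the root spaces, $H_\alpha$ for the coroots, and $o$ for the base point of $G_{\mathbb C}/K_{\mathbb C}$.

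With $B$ the Killing form, give $\mathfrak g_{\mathbb C}$ the inner product $-B(U,\theta\overline V)$. Then $\operatorname{ad}P$ is Hermitian for $P\in\mathfrak p$. Put
$$\omega=\{Y\in\mathfrak p:\|\operatorname{ad}Y\|<\tfrac\pi2\},\qquad \Omega=\omega\cap\mathfrak a,\qquad \Xi=G\exp(i\Omega)\,o .$$
For $X\in\mathfrak a$ one has $\|\operatorname{ad}X\|=\max_{\alpha\in\Sigma}\alpha(X)$. Thus $\Omega$ is bounded, open, convex and Weyl group invariant, and $\omega=\operatorname{Ad}(K)\Omega$.

Both parts of the first lemma are known ([AG90], [KS05, Lemma 2.3]). We derive them from a single inequality, a form of Mostow's observation [Mo55] that the exponential map expands distances.

**Lemma 1.1.** *Let $\Phi(P,Y)=e^Pe^{iY}o$ for $(P,Y)\in\mathfrak p\times\omega$.*

(i) *$\Xi$ is open, and $\Phi$ is a homeomorphism onto $\Xi$.*

(ii) *If $\Phi(P_n,Y_n)$ converges to a point of $\partial\Xi$, then $\|\operatorname{ad}Y_n\|\to\pi/2$.*

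**Proof.** The formula $q(xo)=\operatorname{Ad}(x)\,\theta\operatorname{Ad}(x)^{-1}\theta$ defines a continuous matrix-valued function on $G_{\mathbb C}/K_{\mathbb C}$. At $\Phi(P,Y)$ its value is $q=e^pue^p$, where $p=\operatorname{ad}P$ is Hermitian and $u=e^{2i\operatorname{ad}Y}$ is unitary.

The inequality $qq^*\le\|q\|^2$ can be written $e^{2upu^*}\le\|q\|^2e^{-2p}$. Taking logarithms gives $p+upu^*\le\log\|q\|$. The left side equals $\operatorname{ad}(P+uP)$. It is skew for $B$, so its spectrum is symmetric about $0$. Hence
$$\big\|\operatorname{ad}\big((1+u)P\big)\big\|\le\log\|q\|. \tag{1.1}$$
Note that $1+u$ is invertible, because $\|2\operatorname{ad}Y\|<\pi$.

(i) The image of $\Phi$ is $\Xi$, since $G=\exp(\mathfrak p)K$. Suppose $\Phi(P,Y)=\Phi(P',Y')$, and write $e^{-P'}e^P=e^Qk$ with $Q\in\mathfrak p$, $k\in K$. Then $\Phi(Q,\operatorname{Ad}(k)Y)=\Phi(0,Y')$. At this point $q$ is unitary, so (1.1) gives $Q=0$. Therefore $P=P'$, $k=1$ and $e^{2i\operatorname{ad}Y}=e^{2i\operatorname{ad}Y'}$. Principal logarithms give $Y=Y'$. So $\Phi$ is a continuous injection between manifolds of equal dimension, and is therefore open.

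(ii) Otherwise a subsequence of $(Y_n)$ converges in $\omega$. By (1.1), $(P_n)$ is bounded along it. The limit of $\Phi(P_n,Y_n)$ then lies in the open set $\Xi$, a contradiction. ∎

From now on $(\pi,\mathcal H)$ is an irreducible unitary representation with a $K$-fixed unit vector $v$. For a smooth vector $\xi$ we abbreviate $d\pi(U)\xi$ to $U\xi$.

**Lemma 1.2.** *Fix a basis $X_1,\dots,X_d$ of a subalgebra $\mathfrak b\subset\mathfrak g$, and fix $Z\in\mathfrak b$, $\lambda\in\mathbb C$ and $0\le\gamma<\pi/2$. There is $C>0$ with the following property. If $\xi$ is a smooth vector and*
$$\sum_j e^{i\varphi_j}X_j^2\,\xi=(Z+\lambda)\xi\qquad\text{for some }\varphi_1,\dots,\varphi_d\in[0,2\gamma],$$
*then $\|X_{j_1}\cdots X_{j_n}\xi\|\le C^n\,n!\,\|\xi\|$ for all $n$ and all indices.*

**Proof.** Let $L=\sum e^{i\varphi_j}X_j^2$. For smooth $\eta$ we have $-\langle L\eta,\eta\rangle=\sum e^{i\varphi_j}\|X_j\eta\|^2$. Multiplying by $e^{-i\gamma}$ and taking real parts gives
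$$\cos\gamma\,\sum_j\|X_j\eta\|^2\le\|L\eta\|\,\|\eta\|. \tag{1.2}$$

Let $M_n$ be the maximum of $\|D\xi\|$ over the words $D$ of length $n$ in the $X_j$. For such a word,
$$LD\xi=D(Z+\lambda)\xi+[L,D]\xi .$$
Each $[X_j^2,D]$ is a sum of $2n$ products of length $n+1$, in which one factor is a bracket $[X_j,X_k]\in\mathfrak b$ and the others are basis vectors. So $\|LD\xi\|\le C_1\big((n+1)M_{n+1}+M_n\big)$, with $C_1$ depending only on the fixed data. Now (1.2) yields
$$\cos\gamma\;M_{n+1}^2\le C_1\big((n+1)M_{n+1}+M_n\big)M_n .$$
Thus either $M_{n+1}\le M_n$, or $M_{n+1}\le 2C_1(n+1)M_n/\cos\gamma$. The claim follows by induction. ∎

**Theorem 1.3.** *There is a $G$-equivariant holomorphic map $F:\Xi\to\mathcal H$ with $F(o)=v$.*

**Proof.** *The equation.* Fix $X\in\Omega$ and put $\gamma=\|\operatorname{ad}X\|$. Choose a positive system $\Sigma^+$ whose roots are nonnegative on $X$, and let $\mathfrak b=\mathfrak a\oplus\bigoplus_{\alpha\in\Sigma^+}\mathfrak g^\alpha$. Then $\mathfrak g=\mathfrak b\oplus\mathfrak k$.

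Take a basis $(X_j)$ of $\mathfrak b$, each member lying in $\mathfrak a$ or in a root space, whose $\mathfrak p$-components $P_j$ are orthonormal. Write $X_j=P_j+W_j$ with $W_j\in\mathfrak k$. Then
$$[X,X_j]=a_jX_j\quad\text{with }0\le a_j\le\gamma,\qquad Z:=\sum_j[W_j,P_j]=-\tfrac12\sum_j[X_j,\theta X_j]\in\mathfrak a .$$
Since $\mathcal H^K=\mathbb Cv$, averaging smooth vectors over $K$ shows that $v$ is smooth. As $\sum P_j^2$ commutes with $K$, we also have $\sum P_j^2v=\lambda v$ for some $\lambda$. From $W_jv=0$ we obtain
$$\sum_jX_j^2v=(Z+\lambda)v. \tag{1.3}$$

Let $C$ be the constant of Lemma 1.2 for these data. Choose $0<r<1/(dC)$ so small that $U\mapsto e^Uo$ is a holomorphic chart on the polydisc $\mathcal B=\{\sum\zeta_jX_j:|\zeta_j|<r\}$. If $\xi$ satisfies the hypothesis of that lemma, the series
$$E_\xi(U)=\sum_{n\ge0}\frac{U^n\xi}{n!}$$
is holomorphic on $\mathcal B$. By Taylor's formula it equals $\pi(e^U)\xi$ for real $U$. Taking $\xi=v$ shows that $gK\mapsto\pi(g)v$ has a holomorphic germ at $o$, and by translation at every point of $G/K$.

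*Continuation along a ray.* Put $z_t=e^{itX}o$. Suppose the germ at $o$ has been continued along this path up to a time $t\in[0,1]$, and denote the continuation by $F$. The relation $F(gz)=\pi(g)F(z)$, for $g\in G$ near $1$, persists by the identity theorem. So the values of $F$ are smooth vectors, and $\mathfrak g$ acts on them by differentiating $F$ along holomorphic vector fields.

Applying $\pi(e^{\zeta X})$ to (1.3) gives
$$\sum_je^{2\zeta a_j}X_j^2F(e^{\zeta X}o)=(Z+\lambda)F(e^{\zeta X}o)$$
for small real $\zeta$. Both sides are holomorphic in $\zeta$, so the equation holds at $\zeta=it$. Since $2ta_j\in[0,2\gamma]$, Lemma 1.2 applies to $\xi=F(z_t)$. We have $E_\xi(U)=F(e^Uz_t)$ for small real $U$, hence for small complex $U$.

The operator $\operatorname{Ad}(e^{-itX})$ rotates each coordinate of $\mathcal B$. Therefore
$$U\mapsto e^Uz_t=e^{itX}\exp\big(\operatorname{Ad}(e^{-itX})U\big)\,o$$
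is a chart on all of $\mathcal B$, and $E_\xi$ continues $F$ to its image. This image contains $z_{t+h}$ whenever $ihX\in\mathcal B$, a condition independent of $t$. Finitely many steps thus reach $t=1$.

*Conclusion.* Translating by $G$, we can continue the orbit map along every path $t\mapsto\Phi(P,tY)$, $0\le t\le1$. By Lemma 1.1, each point of $\Xi$ is the endpoint of exactly one such path, and the path depends continuously on the point. A chain of function elements along one path serves for all nearby paths. Hence the terminal germs fit together to a holomorphic map $F$ on $\Xi$. Equivariance holds on $G/K$, and so on the connected set $\Xi$ by the identity theorem. ∎

## §2 Growth at the boundary of $\Xi$

Define $s_\pi=\|F\|^2$. This is a $G$-invariant plurisubharmonic function on $\Xi$.

We begin in the unit disc $\mathbb D$. The orbits of $\mathrm{SU}(1,1)$ on $\mathbb D\times\mathbb D$ are the level sets of the pseudo-hyperbolic distance $\rho(z,w)=|z-w|/|1-\bar wz|$.

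**Lemma 2.1.** *Let $0<R\le1$. Let $f$ be an equivariant map from $\{\rho<R\}$ to a unitary representation of $\mathrm{SU}(1,1)$, holomorphic in $(z,\bar w)$. Then*
$$\|f\|^2\ge\|f(0,0)\|^2+b\log\frac1{1-\rho^2},\qquad\text{where } b=\max\big(\|f_z(0,0)\|^2,\|f_{\bar w}(0,0)\|^2\big).$$

**Proof.** We treat $b=\|f_z(0,0)\|^2$. The other case is the same with the variables interchanged.

Differentiate the equivariance relation in $z$ and use $|g'(z)|=(1-|gz|^2)/(1-|z|^2)$. This shows that $(1-|z|^2)\|f_z(z,w)\|$ is invariant, so it depends only on $\rho$. Hence for $|z|<R$,
$$(1-|z|^2)\,\|f_z(z,0)\|=\|f_z(0,z)\|\ge\|f_z(0,0)\| .$$
The last step is the mean value inequality for the antiholomorphic map $w\mapsto f_z(0,w)$, whose norm is constant on circles about $0$.

It follows that the radial function $\psi(z)=\|f(z,0)\|^2+b\log(1-|z|^2)$ satisfies
$$\partial\bar\partial\psi=\|f_z(z,0)\|^2-\frac b{(1-|z|^2)^2}\ge0 .$$
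A second use of the mean value inequality gives $\psi(z)\ge\psi(0)$. This is the assertion, since $\|f\|$ depends only on $\rho$. ∎

**Proposition 2.2.** *Let $X\in\Omega$ and $\alpha\in\Sigma$. Write $X=tH_\alpha+Y$ with $\alpha(Y)=0$. Then $Y\in\Omega$, and*
$$s_\pi(e^{iX}o)\ge\|F(e^{iY}o)\|^2+\tfrac12\|H_\alpha F(e^{iY}o)\|^2\,\log\frac1{\cos\alpha(X)} .$$

**Proof.** The set $\Omega$ is open, convex and stable under the reflection in $\ker\alpha$. So $\{\tau:\tau H_\alpha+Y\in\Omega\}$ is an interval $(-t_0,t_0)$, with $|t|<t_0\le\pi/4$. In particular $Y\in\Omega$.

For suitably normalized $E\in\mathfrak g^\alpha$, the elements $H_\alpha,E,-\theta E$ form an $\mathfrak{sl}_2$-triple commuting with $Y$. After a Cayley transform, this triple gives a holomorphic homomorphism $\iota:\mathrm{SL}(2,\mathbb C)\to G_{\mathbb C}$ whose image commutes with $e^{iY}$. It takes $\mathrm{SU}(1,1)$ into $G$ and the diagonal torus $T$ into $K_{\mathbb C}$. Its differential takes $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ to $H_\alpha$.

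Identify $\mathrm{SL}(2,\mathbb C)/T$ with the pairs of distinct points of the Riemann sphere by $gT\mapsto(g0,g\infty)$. Composing $(z,w)\mapsto(z,1/\bar w)$ with $gT\mapsto\iota(g)e^{iY}o$, we obtain a map
$$j:\mathbb D\times\mathbb D\to G_{\mathbb C}/K_{\mathbb C}$$
which is $\mathrm{SU}(1,1)$-equivariant and holomorphic in $(z,\bar w)$. Taking $g=\left(\begin{smallmatrix}\cos\tau&i\sin\tau\\ i\sin\tau&\cos\tau\end{smallmatrix}\right)$ with $|\tau|<\pi/4$, we find
$$j(i\tan\tau,-i\tan\tau)=e^{i(\tau H_\alpha+Y)}o,\qquad \rho(i\tan\tau,-i\tan\tau)=|\sin2\tau| .$$
Thus $j$ maps $\{\rho<\sin2t_0\}$ into $\Xi$, and Lemma 2.1 applies to $f=F\circ j$.

We have $f(0,0)=F(e^{iY}o)$ and $f(\tanh x,\tanh x)=\pi(e^{xH_\alpha})f(0,0)$ for real $x$. Differentiation gives $H_\alpha f(0,0)=f_z(0,0)+f_{\bar w}(0,0)$, so $b\ge\frac14\|H_\alpha f(0,0)\|^2$. Finally, at $\tau=t$ we have $1-\rho^2=\cos^2\alpha(X)$. ∎

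It remains to bound the two coefficients from below, uniformly in $Y$.

**Lemma 2.3.** *Suppose that no noncompact simple factor of $G$ acts trivially on $\mathcal H$. Then the functions $\|F(e^{iY}o)\|$ and $\|H_\alpha F(e^{iY}o)\|$, $\alpha\in\Sigma$, have positive lower bounds for $Y\in\Omega$.*

**Proof.** First, $H_\alpha v\ne0$. Indeed, let $\mathfrak g'$ be the simple ideal containing $H_\alpha$. Since $\mathfrak k$ acts irreducibly on $\mathfrak p\cap\mathfrak g'$, the equation $H_\alpha v=0$ would give $\mathfrak g'v=0$. The vectors fixed by the corresponding normal subgroup would then form a nonzero closed invariant subspace, hence all of $\mathcal H$.

Let $h(\zeta)$ be $F(e^\zeta o)$ or its directional derivative $H_\alpha F(e^\zeta o)$. This map is holomorphic on the tube $\mathfrak a+i\Omega$, and $h(0)\neq0$. By unitarity, $\|h(\zeta)\|$ does not depend on $\operatorname{Re}\zeta$. The three lines theorem shows that $\log\|h(iY)\|$ is convex on $\Omega$. This function is smooth near $0$, so it lies above its tangent plane at $0$. That affine function is bounded on the bounded set $\Omega$. ∎

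We can now prove the theorem of Krötz and Stanton.

**Theorem 2.4.** *Let $\pi$ be a $K$-spherical irreducible unitary representation which is nontrivial on each noncompact simple factor of $G$. (For simple $G$ this just says that $\pi$ is nontrivial.) Then there is $C_\pi>0$ such that*
$$s_\pi\big(e^{i(1-\varepsilon)X}o\big)\ge C_\pi|\log\varepsilon|\qquad(X\in\partial\Omega,\ 0<\varepsilon\le1). \tag{2.1}$$
*Moreover, $s_\pi(x)\to\infty$ as $x\in\Xi$ tends to any point of $\partial\Xi$.*

**Proof.** By Lemma 2.3, both coefficients in Proposition 2.2 are at least some $C_\pi>0$, for all $Y$ and $\alpha$. Given $X\in\Omega$, apply the proposition to a root with $\alpha(X)=\|\operatorname{ad}X\|$. By $G$-invariance we get
$$s_\pi\big(\Phi(P,Y)\big)\ge C_\pi\Big(1+\log\frac1{\cos\|\operatorname{ad}Y\|}\Big)\qquad(P\in\mathfrak p,\ Y\in\omega). \tag{2.2}$$
For $Y=(1-\varepsilon)X$ with $X\in\partial\Omega$, the cosine equals $\sin(\pi\varepsilon/2)\le\pi\varepsilon/2$. Since $\log(\pi/2)<1$, this proves (2.1). The last assertion follows from (2.2) and Lemma 1.1(ii). ∎

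**Remark 2.5.** In [KS05] the theorem is stated for reductive $G$ and nontrivial $\pi$, and the proof passes to simple $\mathfrak g$. Theorem 2.4 covers every case in which (2.1) is true.

(a) If a noncompact simple factor acts trivially, then $s_\pi=1$ along the rays belonging to that factor, and (2.1) fails.

(b) Let $G$ be reductive with $\Sigma\ne\emptyset$, let $\mathfrak z$ be the centre of $\mathfrak g$, and let $\chi$ be the central character. Translation by $U\in\mathfrak z\cap\mathfrak p$ preserves $\Omega$ and multiplies $s_\pi$ by the positive number $e^{2i\,d\chi(U)}$. So (2.1) forces $d\chi=0$ on $\mathfrak z\cap\mathfrak p$. Since $K$ fixes $v$, the whole centre then acts trivially. In that case $\Xi$ and $s_\pi$ are pulled back from the quotient of $G_{\mathbb C}$ by its connected centre, where Theorem 2.4 applies.

The Stein property now follows as in [KS05, Prop. 2.6].

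**Corollary 2.6.** *For $\pi$ as in Theorem 2.4, the map $F$ cannot be continued across any point of $\partial\Xi$. The crown is a Stein manifold.*

**Proof.** The first statement is immediate. Representations as in the theorem exist, for instance in the spherical unitary principal series. The affine variety $G_{\mathbb C}/K_{\mathbb C}$ has a smooth strictly plurisubharmonic exhaustion $\psi\ge0$. By Theorem 2.4, $\psi+s_\pi$ is such an exhaustion of $\Xi$. By Grauert's theorem [Hö73, Th. 5.2.10], a complex manifold with such an exhaustion is Stein. ∎

## Appendix – $K$-finite vectors

Theorem 2.4 does not need this appendix. We record that the argument of §1 also proves the general extension theorem [KS05, Th. 1.1] for semisimple $G$.

**Theorem A.1.** *Let $v$ be a $K$-finite vector in an admissible, not necessarily unitary, representation of $G$ on a Hilbert space $\mathcal H$. Then $g\mapsto\pi(g)v$ has a $G$-equivariant holomorphic continuation to $G\exp(i\Omega)K_{\mathbb C}$.*

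**Proof.** We make three adjustments.

*The norm.* Let $\ell(g)$ be the distance from $1$ to $g$ in a left-invariant Riemannian metric. Both $\|\pi(g)\|$ and the volume of balls grow at most exponentially. So for large $R$ the integral $\int_G\|\pi(g)\eta\|^2e^{-R\ell(g)}dg$ is the square of an equivalent Hilbert norm. In this norm $\|\pi(e^{tU})\|^2\le e^{R|t||U|}$ for $U\in\mathfrak g$. Differentiation and polarization give
$$|\langle U\eta,\eta'\rangle+\langle\eta,U\eta'\rangle|\le R|U|\,\|\eta\|\,\|\eta'\|$$
for smooth vectors. The right side of (1.2) therefore gains a constant multiple of $\sum_j\|X_j\eta\|\,\|\eta\|$. In the proof of Lemma 1.2 this only enlarges $C_1$.

*The equation.* Let $V$ be a finite sum of $K$-isotypic components containing $v$. It is finite-dimensional, consists of smooth vectors, and is stable under $\mathfrak k$ and $\sum P_j^2$. Replace $\mathcal H$ by $\operatorname{Hom}(V,\mathcal H)$ and $v$ by the inclusion $I$. Expanding $P_j^2=(X_j-W_j)^2$, we obtain in place of (1.3)
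$$\sum_jX_j^2I=ZI+\sum_j(X_jI)A_j+IA_0,\qquad A_j=2W_j|_V,\quad A_0=\sum_j(P_j^2-W_j^2)|_V .$$
Right multiplication by an endomorphism of $V$ is bounded and commutes with $\pi$. Along the ray, $A_j$ is multiplied by $e^{ita_j}$ for $j\geq1$. So the bound for $\|LD\xi\|$ in Lemma 1.2 still holds, uniformly in $t$.

*The germs.* Extend the action of $K$ on $V$ to a holomorphic representation $\sigma$ of $K_{\mathbb C}$. In place of functions on open subsets of $G_{\mathbb C}/K_{\mathbb C}$, use functions on their preimages in $G_{\mathbb C}$ which satisfy $F(xk)=F(x)\sigma(k)$. Over the chart at $z_t$, such a function amounts to the function $U\mapsto F(e^Ue^{itX})$ on $\mathcal B$.

The proof of Theorem 1.3 now applies with $\xi=F(e^{itX})$. The required map is $x\mapsto F(x)v$. ∎
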